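# A short proof of the energy identity for stationary harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naber and Valtorta proved that the density of the defect measure of a sequence of stationary harmonic maps is almost everywhere a finite sum of bubble energies. We give a short proof, for arbitrary Riemannian domains and closed targets. The main step is a Pohozaev inequality around a Lipschitz graph. We obtain it by averaging the flat inequality over affine approximations of the graph, and we control the error by Plancherel's theorem.

## 1. Introduction

Let $M$ be a smooth Riemannian manifold of dimension $m$, and put $n=m-2$. Let $N$ be a closed smooth Riemannian manifold, isometrically embedded in a Euclidean space. A $W^{1,2}$ map into $N$ is *stationary harmonic* if it is critical for $\int|\nabla u|^2$ under variations of both target and domain.

Let $u_j:B_2(p)\subset M\to N$ be stationary harmonic with $\int|\nabla u_j|^2\le\Lambda$. After passing to a subsequence,
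$$u_j\rightharpoonup u,\qquad |\nabla u_j|^2dv_g\rightharpoonup|\nabla u|^2dv_g+\nu .$$
Lin [L] proved that $\nu=e\,\mathcal H^n\llcorner S$ for an $n$-rectifiable set $S$ and a positive function $e$.

A *bubble at $x$* is a nonconstant harmonic map $b:\mathbb R^2\to N$ with $E(b)=\int|\nabla b|^2<\infty$ that arises as follows. For some $x_j\to x$ and $r_j\to0$, a subsequence of $u_j(\exp_{x_j}(r_j\,\cdot))$ converges weakly in $W^{1,2}_{loc}$ to $(y,z)\mapsto b(z)$, in some orthogonal splitting $\mathbb R^n\times\mathbb R^2$. A bubble extends to a harmonic map $S^2\to N$ with the same energy.

**Theorem 1 (Naber–Valtorta [NV]).** *For $\mathcal H^n$-almost every $x\in S$ there are bubbles $b_1,\dots,b_K$ at $x$ such that*
$$e(x)=\sum_{i=1}^K E(b_i).$$
*Here $K\le e(x)/\varepsilon_0$, with $\varepsilon_0=\varepsilon_0(m,N)>0$. In particular $K\le K(M,N,\Lambda)$ on $B_1(p)$.*

The last bound is necessarily interior. For $m=3$, arbitrarily many bubbles can concentrate along a short chord of $B_2$ at bounded cost.

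### Previous work

The case $m=2$ is due to Jost [J] and Parker [Pa]. In higher dimensions, Lin and Rivière [LR] proved the identity for sphere targets. They also showed that it follows in general from a uniform $W^{2,1}$ bound.

Naber and Valtorta [NV] proved Theorem 1. They decompose the domain into annular and bubble regions, and split the energy of an annular region into tangential, angular and radial parts. The angular part is handled by a superconvexity estimate. For the radial part they construct best planes and approximating submanifolds at every scale, whose Euler–Lagrange equations cancel the leading errors.

Recently Dai, Wang and Wang [DWW] and X. Li [Li] proved the uniform $W^{2,1}$ bound on Euclidean domains. With [LR], this gives two further proofs of the identity in that setting. Both papers refine the annular analysis of [NV]. The $W^{2,1}$ bound is a stronger statement, and we do not prove it.

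### What is new

The contribution is the proof, which occupies Sections 2–5. Its key point is that the errors in the radial estimate do not need to be cancelled.

The neck surrounds a graph with small Lipschitz constant $\delta$. At each location and scale we apply the flat Pohozaev inequality on a thin cylinder, of aspect ratio $\eta$, around an affine approximation of the graph. The error is the mean squared distance of the energy from that plane, and it has two parts.

- The distance of the energy from the graph sums, over all locations and scales, to $O(\eta^2)$. This is Fubini's theorem.
- The distance of the graph from the plane sums to $O(\delta^2)$. This is the $L^2$ case of Dorronsoro's theorem [D], which is Plancherel's theorem.

The angular estimate then takes one test function, and an induction on the density finishes the proof. We need no annulus/bubble decomposition, quantitative stratification, best planes, approximating submanifolds or superconvexity. The only results on harmonic maps that we quote are Lin's rectifiability theorem and the classical facts listed in Section 2.

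Section 6 is not needed for Theorem 1. It shows that the same estimates give a complete bubble tree on most two-dimensional slices, and hence a counterpart of the quantitative energy identity of [NV].

Several ingredients are borrowed:

- The choice of slices by a maximal function is from [L].
- The description of a neck by a graph and a radius function, and the three-way splitting of the energy, are from [NV].
- Normal dilations in wide windows around frozen planes also appear in [DWW]. We absorb the mixed term as in Allard's tilt-excess inequality [A1].
- The angular test function and the stopping radius adapt two-dimensional arguments [SU, DT, Pa].

We assume $m\ge3$. The case $m=2$ follows by adding a dummy variable.

## 2. Flat sequences

Write $x=(y,z)\in\mathbb R^n\times\mathbb R^2$ and $L=\mathbb R^n\times\{0\}$. Balls in $\mathbb R^m$, $\mathbb R^n$, $\mathbb R^2$ are denoted $B_r$, $B^n_r$, $D_r$. Put $Q_r=B_r^n\times D_r$ and $\omega_n=|B_1^n|$. Using Euclidean norms and balls, set
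$$\mu_v=|\nabla v|^2dx,\qquad \theta_v(x,r)=\frac{\mu_v(B_r(x))}{\omega_nr^n}.$$
Constants $C$ depend only on $m$ and $N$. The symbol $o(1)$ refers to $j\to\infty$ with all other parameters fixed.

We use the following classical facts about a map $v$ that is stationary harmonic for a smooth metric $g$ close in $C^2$ to the Euclidean metric $I$. See also [LW].

**(S) Stationarity.** For compactly supported smooth vector fields $X$,
$$\Big|\int\Big(|\nabla v|^2\operatorname{div}X-2\sum_{i,l}\partial_iv\cdot\partial_lv\,\partial_iX^l\Big)dx\Big|\le C\int\big(|g-I||\nabla X|+|\partial g||X|\big)d\mu_v .$$
This is the domain variation identity written in coordinates.

**(M) Monotonicity** [Pr]. If $g_j\to I$ in $C^2$, then $\theta_{v_j}(x,r)\le(1+o(1))\theta_{v_j}(x,r')$ for $r\le r'$, uniformly for balls in a compact subset of the domain.

**(R) Regularity** [B]. There is $\varepsilon_0=\varepsilon_0(m,N)>0$ such that if $\theta_v(x,r)\le\varepsilon_0$, then $v$ is smooth on $B_{r/2}(x)$, and there
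$$r^2|\nabla v|^2+r^4|\nabla^2v|^2\le C\theta_v(x,r).$$
The singular set of $v$ is closed and $\mathcal H^n$-null.

**(SU) Removable singularities** [SU]. A finite-energy harmonic map from a punctured disc to $N$ extends smoothly across the puncture.

Applying (R) to $(y,z)\mapsto b(z)$ on large balls shows that every bubble has $E(b)\ge\varepsilon_0$.

**Definition.** A sequence of stationary harmonic maps $v_j:(B_{100},g_j)\to N$ is *flat with density $\Theta$* if $g_j\to I$ in $C^2$ and $\mu_{v_j}\rightharpoonup\Theta\,\mathcal H^n\llcorner L$. Its bubbles are defined as in Section 1, using the rescalings $v_j(x_j+r_j\,\cdot)$.

A diagonal argument produces flat sequences:

**(Z) Zooming.** Let $v_j$ be stationary harmonic near $x_0$, for metrics converging in $C^2$ to a metric that equals $I$ at $x_0$. Suppose that the energy measures converge to $\mu$, and that $r^{-n}\mu(x_0+r\,\cdot)\rightharpoonup\Theta\mathcal H^n\llcorner L$ as $r\to0$. Then $v_j(x_0+r_j\,\cdot)$ is flat with density $\Theta$ whenever $r_j\to0$ slowly enough.

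**Proposition 2.1.** *The density of a flat sequence is the sum of the energies of finitely many of its bubbles, all obtained along one subsequence.*

*Proof of Theorem 1 from Proposition 2.1.* By rectifiability, at $\mathcal H^n$-almost every $x\in S$ the measure $\nu$ has a tangent plane with multiplicity $e(x)$. Since $|\nabla u|^2\in L^1$, we also have $r^{-n}\int_{B_r(x)}|\nabla u|^2\to0$ at $\mathcal H^n$-almost every $x$.

At such a point, (Z) in normal coordinates gives a flat sequence of density $e(x)$. Its bubbles are bubbles of $u_j$ at $x$, because the affine and exponential rescalings differ by diffeomorphisms converging smoothly to the identity. Each bubble has energy at least $\varepsilon_0$, and monotonicity gives $e\le C(M)\Lambda$ on $B_1(p)$. ∎

Now fix a flat sequence, and write $\mu_j,\theta_j$ for $\mu_{v_j},\theta_{v_j}$. By (M), comparing with radius $40$,
$$\theta_j(x,r)\le\Theta+o(1)\quad\text{uniformly for }x\in B_{40},\ r\le40. \tag{2.1}$$
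If $\Theta<\varepsilon_0$, then (R) bounds $\nabla v_j$ near the origin, so $\Theta=0$ and there is nothing to prove. **We assume $\Theta\ge\varepsilon_0$.** By (R),
$$\nabla v_j\to0\quad\text{locally uniformly on }B_{100}\setminus L. \tag{2.2}$$
For $X=\phi(x)(0,z)$, the integrand in (S) is $2\phi|\nabla_yv_j|^2+O(|\nabla\phi||z||\nabla v_j|^2)$. Since $z=0$ on $L$, it follows that
$$\int_{B_{40}}|\nabla_yv_j|^2\to0. \tag{2.3}$$

Apply the weak $(1,1)$ maximal inequality to $y\mapsto\int_{D_2}|\nabla_yv_j|^2dz$, and discard the projection of the singular set. We obtain compact sets $G_j\subset B_1^n$ with $|B_1^n\setminus G_j|\to0$, such that $v_j$ is smooth near $G_j\times\overline D_2$ and
$$\sup_{y\in G_j}\ \sup_{0<r<1}\ r^{-n}\int_{B^n_r(y)\times D_2}|\nabla_yv_j|^2\to0. \tag{2.4}$$

**Lemma 2.2 (blow-ups).** *Let $y_j\in G_j$, $|z_j|\le1$, $r_j\to0$, and $\tilde v_j=v_j((y_j,z_j)+r_j\,\cdot)$. Along a subsequence, $\tilde v_j\rightharpoonup b(z)$ and $\mu_{\tilde v_j}\rightharpoonup dy\otimes\sigma$, where $b:\mathbb R^2\to N$ is harmonic and*
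$$\sigma=|\nabla b|^2dz+\sum_{\zeta\in Z}\Theta_\zeta\,\delta_\zeta,\qquad Z\text{ finite},\qquad\sigma(\mathbb R^2)\le\Theta .$$
*The convergence is in $C^1_{loc}$ away from $\mathbb R^n\times Z$. If $x_j\to(y,z)$ and $r>0$, then*
$$\sigma(\{z\})\le\lim_j\theta_{\tilde v_j}(x_j,r)\le\sigma(D_r(z)). \tag{2.5}$$

*Proof.* By (2.1) the energies are locally bounded. By (2.4), $\nabla_y\tilde v_j\to0$ in $L^2_{loc}$, so a weak limit $b$ depends only on $z$. Taking $X=\phi\,\partial_{y_i}$ in (S) gives $\int\partial_{y_i}\phi\,d\mu_{\tilde v_j}\to0$. Hence the limit measure has the form $dy\otimes\sigma$. It gives no mass to spheres, so
$$\theta_{\tilde v_j}(x_j,r)\to\int\big(1-|z'-z|^2/r^2\big)_+^{n/2}\,d\sigma(z').$$
This proves (2.5). Using (2.1) and letting $r\to\infty$ gives $\sigma(\mathbb R^2)\le\Theta$.

Let $Z$ be the set of atoms of mass at least $\varepsilon_0$. Away from $\mathbb R^n\times Z$, (2.5) and (R) give $C^1_{loc}$ convergence. So off $Z$ the map $b$ is harmonic and $\sigma=|\nabla b|^2dz$. By (SU), $b$ is harmonic on all of $\mathbb R^2$. ∎

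## 3. The core

Fix $0<\varepsilon<\varepsilon_0/4$. Its value, which depends only on $m$ and $N$, is chosen in Section 4.

**Proposition 3.1.** *For large $j$ there are Lipschitz functions $t=t_j:\mathbb R^n\to\mathbb R^2$ and $\rho=\rho_j:\mathbb R^n\to(0,\infty)$ with the following properties. Write*
$$h(x)=|z-t(y)|.$$

*(i) The functions $t_j,\rho_j$ tend to $0$ locally uniformly, and their Lipschitz constants tend to $0$.*

*(ii) On $B_{10}\cap\{h>12\rho(y)\}$, the map $v_j$ is smooth and $h|\nabla v_j|\le C\sqrt\varepsilon$.*

*(iii) $\theta_j((a,z),r)<\Theta-\varepsilon$ whenever $a\in G_j$, $|z|\le1$ and $r<\rho(a)$.*

*Proof.* For $a\in G_j$, let $r_*(a)$ be the least $r>0$ with
$$\max_{|z|\le1}\theta_j((a,z),r)\ge\Theta-\varepsilon ,$$
and let $c(a)$ be a maximizing $z$ at that radius. For fixed $j$, smoothness near $G_j\times\overline D_2$ gives $\inf r_*>0$. For each fixed $r\le 1$ we have $\theta_j((a,0),r)\to\Theta$ uniformly in $a$. So $r_*$ is defined for large $j$, and $\sup r_*\to0$. By (2.2), $\sup|c|\to0$ as well.

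*Claim.* Fix $\delta>0$ and put $\rho_a(y)=r_*(a)+\delta|y-a|$. For large $j$, all $a\in G_j$ and all $x=(y,z)\in B_{10}$,
$$d:=|z-c(a)|\ge4\rho_a(y)\quad\Longrightarrow\quad\theta_j(x,d/2)\le2\varepsilon. \tag{3.1}$$

Suppose $a_j,x_j,d_j$ violate this along a subsequence. By (2.2), $d_j\to0$. Apply Lemma 2.2 with centers $(a_j,c(a_j))$ and scales $d_j$. The rescaled points $x_j$ satisfy $|y|\le1/(4\delta)$ and $|z|=1$, so they subconverge to some $(y_\infty,z_\infty)$. By (M) and (2.5),
$$\sigma(D_{1/4})\ge\Theta-\varepsilon,\qquad\sigma(D_{1/2}(z_\infty))\ge2\varepsilon .$$
These discs are disjoint, contradicting $\sigma(\mathbb R^2)\le\Theta$. This proves the claim.

By a diagonal argument, (3.1) holds with some $\delta=\delta_j\to0$. It implies
$$|c(a)-c(a')|\le4\big(r_*(a)+r_*(a')+\delta|a-a'|\big)\qquad(a,a'\in G_j). \tag{3.2}$$
Otherwise (3.1) at $x=(a',c(a'))$, together with (M), would give $\Theta-\varepsilon\le2\varepsilon+o(1)$.

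Define, as in McShane's extension theorem,
$$\rho=\inf_{a\in G_j}\rho_a,\qquad t^i=\inf_{a\in G_j}\big(c^i(a)+4\rho_a\big)\quad(i=1,2).$$
By (3.2), $c^i(a')+4\rho_{a'}\ge c^i(a)-4\rho_a$ for all $a,a'$. Hence $|t^i-c^i(a)|\le4\rho_a$, and so
$$|t-c(a)|\le6\rho_a\qquad\text{for every }a\in G_j.$$
Both $t$ and $\rho$ are $6\delta$-Lipschitz, and $0<\rho\le r_*$ on $G_j$. Properties (i) and (iii) follow.

If $h(x)>12\rho(y)$, choose $a$ with $h(x)>12\rho_a(y)$. Then $|z-c(a)|\ge h(x)/2\ge4\rho_a(y)$, and (ii) follows from (3.1) and (R). ∎

Write $\hat a=(a,t(a))$ for the point of the graph above $a$. The next lemma compares the mass of a tube around the graph with an average of density ratios.

**Lemma 3.2.** *Let $0<\kappa\le1/8$, and let $t:\mathbb R^n\to\mathbb R^2$ and $f:\mathbb R^n\to[0,\infty)$ be $\kappa$-Lipschitz. Let $\lambda$ be a finite measure concentrated on a set $A\subset\{h<\kappa f(y)\}$. Then*
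$$(1-4\kappa)^n\lambda(A)\le\int_{\{f>0\}}\frac{\lambda(B_{f(a)}(\hat a))}{\omega_nf(a)^n}\,da .$$
*The integrand vanishes unless $|a-y|<2f(y)$ for some $(y,z)\in A$.*

*Proof.* Let $x=(y,z)\in A$ and $|a-y|<(1-3\kappa)f(y)$. Then
$$|x-\hat a|\le(1+\kappa)|a-y|+h(x)<(1-\kappa)f(y)\le f(a)\le(1+\kappa)f(y).$$
So the integral of $(\omega_nf(a)^n)^{-1}$ over $\{a:x\in B_{f(a)}(\hat a)\}$ is at least $\big(\frac{1-3\kappa}{1+\kappa}\big)^n\ge(1-4\kappa)^n$. Integrate with respect to $\lambda$. For the last statement, $x\in B_{f(a)}(\hat a)$ implies $|a-y|<f(y)+\kappa|a-y|$. ∎

## 4. The neck carries no energy

**Proposition 4.1.** *If $\varepsilon=\varepsilon(m,N)$ is small enough, then for every $R\ge20$,*
$$\limsup_{j\to\infty}\mu_j\big(Q_1\cap\{h\ge R^2\rho\}\big)\le\frac{C\Theta}{\log R}.$$

In this section $R$ is fixed, $j$ is large, and we drop the index $j$. Fix a smooth cutoff $\chi:\mathbb R^n\times[0,\infty)\to[0,1]$ that equals $1$ for $|y|,\tau\le2$ and vanishes unless $|y|,\tau<3$. Put
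$$w(y,\tau)=\chi(y,\tau)\min\Big\{1,\frac{\log_+\big(\tau/(R\rho(y))\big)}{\log R}\Big\},\qquad W(x)=w(y,h(x)).$$
Then $W=1$ on $Q_1\cap\{h\ge R^2\rho\}$, and $W$ is Lipschitz with compact support in the region of Proposition 3.1(ii). The logarithmic factor varies only where $\tau\le R^2\rho$, and $R^2\operatorname{Lip}\rho\to0$. Therefore
$$\tau|\partial_\tau w|\le C\tau+\frac1{\log R},\qquad\tau|\nabla_yw|\le C\tau+o(1). \tag{4.1}$$
Since the sequence is flat and $t\to0$,
$$\mu(B_{10})\le C\Theta,\qquad\int_{B_{10}}h\,d\mu=o(1). \tag{4.2}$$

In each plane $\{y\}\times\mathbb R^2$, let $v_{\rm rad}$ and $v_{\rm ang}$ be the derivatives of $v$ along the unit radial and angular directions about $t(y)$. Then
$$|\nabla v|^2=q+2|v_{\rm ang}|^2+2|\nabla_yv|^2,\qquad q:=2|v_{\rm rad}|^2-|\nabla v|^2. \tag{4.3}$$
The last term is controlled by (2.3). We estimate the other two.

### The angular energy

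**Lemma 4.2.** $\displaystyle\int W|v_{\rm ang}|^2dx\le C\sqrt\varepsilon\int W\,d\mu+\frac{C\Theta}{\log R}+o(1).$

*Proof.* Let $O_\vartheta$ rotate each plane $\{y\}\times\mathbb R^2$ about $t(y)$ by the angle $\vartheta$. Let $\bar v$ be the mean of $v\circ O_\vartheta$ over $\vartheta$. We test the harmonic map equation with $\Psi=W(v-\bar v)$.

The maps $O_\vartheta$ are $2$-Lipschitz, and they preserve both $W$ and Lebesgue measure. Hence $\|W\nabla\bar v\|_2\le2\|W\nabla v\|_2$. By (4.1), $h|\nabla W|\le C(h+1/\log R)$. Wirtinger's inequality on each circle and (4.2) give
$$\int|v-\bar v|^2|\nabla W|^2\le C\int_{B_{10}}\Big(h+\frac1{\log R}\Big)^2d\mu\le\frac{C\Theta}{\log^2R}+o(1). \tag{4.4}$$
In particular $\nabla\Psi$ is bounded in $L^2$, so replacing $g$ by $I$ in the weak equation costs $o(1)$.

By Proposition 3.1(ii), $|v-\bar v|\le C\sqrt\varepsilon$ on the support of $W$. Since $|\Delta_gv|\le C|\nabla v|^2$, we get
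$$\int\nabla v\cdot\nabla\Psi\le C\sqrt\varepsilon\int W\,d\mu+o(1).$$
On the left, the terms containing $\nabla W$ are at most $C\Theta/\log R+o(1)$ in absolute value, by (4.4). The remaining terms with $y$-derivatives are $o(1)$, by (2.3). Finally, $\bar v_{\rm ang}=0$ and $\bar v_{\rm rad}$ is the circle mean of $v_{\rm rad}$. So what is left is
$$\int W\,\nabla_zv\cdot\nabla_z(v-\bar v)=\int W\big(|v_{\rm ang}|^2+|v_{\rm rad}-\bar v_{\rm rad}|^2\big)\ge\int W|v_{\rm ang}|^2 .\qquad∎$$

### The radial energy

We first prove the case of Dorronsoro's theorem that we need. Fix an even mollifier $\psi\ge0$ supported in $B_1^n$, and put $\psi_s=s^{-n}\psi(\cdot/s)$. Let $\ell_{a,s}$ be the first-order Taylor polynomial of $t*\psi_s$ at $a$, and set
$$\beta(a,s)^2=s^{-n-2}\int_{B^n_{3s}(a)}|t-\ell_{a,s}|^2dy .$$

**Lemma 4.3.** *If $t$ is $\delta$-Lipschitz, then so is $\ell_{a,s}$, and $|t-\ell_{a,s}|\le7\delta s$ on $B^n_{3s}(a)$. Moreover,*
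$$\int_0^1\!\!\int_{B_3^n}\beta(a,s)^2\,da\,\frac{ds}s\le C\delta^2 .$$

*Proof.* The first two assertions are immediate. The integral involves only the values of $t$ on $B_6^n$, and it is unchanged by adding a constant to $t$. After subtracting $t(0)$ and cutting off, we may assume that $t$ has compact support and $\|\nabla t\|_{L^2(\mathbb R^n)}\le C\delta$.

For $|y|\le3$, the function $a\mapsto(t-\ell_{a,s})(a+sy)$ is obtained from $t$ by the Fourier multiplier
$$e^{isy\cdot\xi}-(\mathcal F\psi)(s\xi)\,(1+isy\cdot\xi).$$
Since $\mathcal F\psi$ is a Schwartz function equal to $1+O(|\xi|^2)$ near $0$, this multiplier is bounded by $C\min\{s^2|\xi|^2,1\}$. Now use Plancherel's theorem and
$$\int_0^\infty\min\{s^4|\xi|^4,1\}\,\frac{ds}{s^3}=|\xi|^2.\qquad∎$$

**Lemma 4.4 (Pohozaev inequality around the graph).** $\displaystyle\limsup_{j\to\infty}\int Wq\,dx\le\frac{C\Theta}{\log R}.$

*Proof.* Let $\delta=\delta_j\to0$ now bound both $\operatorname{Lip}t$ and $\|g-I\|_{C^1}$. Fix $0<\eta<1/10$, and take $j$ so large that $\delta$ is much smaller than $\eta^3$. The constants $C$ do not depend on $\eta$.

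Fix $\phi\in C_c^\infty(B_1^n)$ with $\int\phi^2=1$. Fix a smooth nonincreasing $\gamma$ with $\gamma=1$ on $[0,1]$ and $\gamma=0$ on $[2,\infty)$. Then $k(\tau)=-\tau\gamma'(\tau)$ is nonnegative, is supported in $[1,2]$, and satisfies $\int k\,d\tau/\tau=1$.

*Step 1: the flat inequality.* For a field $X=\Phi(y)^2\Gamma(|z|)(0,z)$ with $\Gamma\ge0$, the integrand on the left of (S) equals
$$-\Phi^2|z|\Gamma'\,\big(2|\partial_{|z|}v|^2-|\nabla v|^2\big)+2\Gamma\big(\Phi^2|\nabla_yv|^2-2\Phi|z|\,\partial_{\nabla\Phi}v\cdot\partial_{|z|}v\big). \tag{4.5}$$
By completing the square, the last bracket is at least $-|\nabla\Phi|^2|z|^2|\nabla v|^2$.

Fix $|a|<3$ and $0<s<1$. Put $\ell=\ell_{a,s}$, $x_0=(a,\ell(a))$ and
$$\Omega=\Omega_{a,s}=\{|y-a|<2s,\ h<3\eta s\}\subset B_{3s}(x_0).$$
Choose affine coordinates $x'=(y',z')$ centered at $x_0$ and orthonormal for $g(x_0)$, in which the graph of $\ell$ is $\{z'=0\}$. By Gram–Schmidt, their linear part can be taken within $C\delta$ of the identity. On $B_{3s}(x_0)$ we then have
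$$|y'-(y-a)|+|z'-(z-t(y))|\le C\delta s,\qquad|z'|\le2|z-\ell(y)|. \tag{4.6}$$

Apply (S) in these coordinates to
$$X=\phi(y'/s)^2\,\gamma\big(|z'|/(\eta s)\big)\,(0,z').$$
This field is supported in $\Omega$, with $|X|\le Cs$ and $|\nabla X|\le C$. On $\Omega$ the transformed metric satisfies $|g-I|\le C\delta s$ and $|\partial g|\le C\delta$. By (2.1), the right side of (S) is therefore at most $C\Theta\delta s^{n+1}$. Write $q'=2|\partial_{|z'|}v|^2-|\nabla'v|^2$. Then (4.5) gives
$$\int\phi\Big(\frac{y'}s\Big)^2k\Big(\frac{|z'|}{\eta s}\Big)q'\,dx'\le\frac C{s^2}\int_\Omega|z'|^2d\mu+C\Theta\delta s^{n+1}. \tag{4.7}$$

*Step 2: from the plane to the graph.* On the left of (4.7), replace $y',|z'|,q',dx'$ by $y-a,h,q,dx$. Both integrands are supported in $\Omega\cap\{h\ge\eta s/2\}$. There, by (4.6), the cutoffs, the unit radial vectors, the coordinate frames and the Jacobian change by $O(\delta/\eta)$. So the integrand changes by at most
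$$C(\delta/\eta)|\nabla v|^2\le Cs^{-2}h^2|\nabla v|^2 .$$

For the right side, put $f=8|t-\ell|$. By (4.6), $|z'|\le4h$ where $h\ge f/8$, and $|z'|\le f$ elsewhere. Apply Lemma 3.2 with $\kappa=1/8$ to $\lambda=f^2\mu\llcorner(\Omega\cap\{h<f/8\})$. Only centers $a'\in B^n_{3s}(a)$ contribute. By (2.1), the ball of radius $f(a')$ about $(a',t(a'))$ has $\lambda$-measure at most $C\Theta f(a')^{n+2}$. Thus
$$\int_\Omega|z'|^2d\mu\le16\int_\Omega h^2d\mu+C\Theta\int_{B^n_{3s}(a)}f^2dy .$$
Dividing (4.7) by $s^n$, we obtain
$$\frac1{s^n}\int\phi\Big(\frac{y-a}s\Big)^2k\Big(\frac h{\eta s}\Big)q\,dx\le\frac C{s^{n+2}}\int_{\Omega_{a,s}}h^2d\mu+C\Theta\big(\beta(a,s)^2+\delta s\big). \tag{4.8}$$

*Step 3: averaging.* Multiply (4.8) by $w(a,\eta s)\in[0,1]$, and integrate against $da\,ds/s$ over $B_3^n\times(0,1)$. By Fubini's theorem, the first term on the right contributes at most
$$C\int_{B_{10}}h^2\int_{h/(3\eta)}^\infty\frac{ds}{s^3}\,d\mu\le C\Theta\eta^2 .$$
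By Lemma 4.3, the other terms contribute $o(1)$. Hence
$$\int\widetilde Wq\,dx\le C\Theta\eta^2+o(1),$$
where
$$\widetilde W(x)=\int_0^1\!\!\int_{\mathbb R^n}w(a,\eta s)\,\phi\Big(\frac{y-a}s\Big)^2k\Big(\frac{h}{\eta s}\Big)\frac{da\,ds}{s^{n+1}} .$$

Both $W$ and $\widetilde W$ take values in $[0,1]$ and are supported in $B_{10}$. If $0<h\le\eta$, the kernel defining $\widetilde W$ has total mass $1$. In that case $\widetilde W(x)$ is an average of $w(a,\tau)$ over $|a-y|\le h/\eta$ and $h/2\le\tau\le h$, so (4.1) gives
$$|\widetilde W-W|\le\frac1{\log R}+\frac{Ch}\eta+o(1).$$
This inequality is trivial when $h>\eta$. Since $|q|\le|\nabla v|^2$, (4.2) now yields
$$\limsup_j\int Wq\,dx\le C\Theta\eta^2+\frac{C\Theta}{\log R}.$$
Let $\eta\to0$. ∎

*Proof of Proposition 4.1.* Multiply (4.3) by $W$ and integrate. By (2.3) and Lemmas 4.2 and 4.4,
$$\int W\,d\mu\le C\sqrt\varepsilon\int W\,d\mu+\frac{C\Theta}{\log R}+o(1).$$
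Fix $\varepsilon$ so that $C\sqrt\varepsilon\le1/2$, and absorb the first term. ∎

## 5. Proof of Proposition 2.1

We use induction on $\lceil\Theta/\varepsilon\rceil$. The case $\Theta<\varepsilon_0$ was settled in Section 2. For the inductive step we find a blow-up that keeps all the energy and has only smaller atoms.

*The atoms are smaller.* Take any $a_j\in G_j$, and apply Lemma 2.2 with centers $\hat a_j$ and scales $\rho(a_j)$. By (2.5) and Proposition 3.1(iii), every atom satisfies
$$\Theta_\zeta\le\lim_j\theta_{\tilde v_j}\big((0,\zeta),\tfrac12\big)\le\Theta-\varepsilon. \tag{5.1}$$

*A suitable choice of $a_j$ keeps all the energy.* Fix $R\ge20$. For large $j$, apply Lemma 3.2 with
$$\kappa=1/R,\qquad f=R^3\rho,\qquad A=Q_1\cap\{h<R^2\rho\},\qquad\lambda=\mu_j\llcorner A .$$
By Proposition 4.1, $\mu_j(A)\ge\omega_n\Theta-C\Theta/\log R-o(1)$. The integrand in Lemma 3.2 vanishes for $|a|>1+o(1)$. Elsewhere it is at most $\theta_j(\hat a,R^3\rho(a))$, which is at most $\Theta+o(1)$ by (2.1). Since $|B_1^n\setminus G_j|\to0$, it follows that
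$$\limsup_j\int_{G_j}\big|\Theta-\theta_j(\hat a,R^3\rho(a))\big|\,da\le\frac{C\Theta}{\log R}.$$

For $l\ge1$, choose $R_l$ so that the right side is less than $4^{-l}\omega_n/2$. For large $j$, the corresponding integrand exceeds $2^{-l}$ only on a set of measure at most $2^{-l}\omega_n/2$. These bounds sum to $\omega_n/2<|G_j|$. A diagonal choice therefore gives $a_j\in G_j$ with
$$\liminf_j\theta_j(\hat a_j,R_l^3\rho(a_j))\ge\Theta-2^{-l}\qquad\text{for every }l.$$
By (2.5), the blow-up at these points has $\sigma(\mathbb R^2)=\Theta$. That is,
$$\Theta=E(b)+\sum_{\zeta\in Z}\Theta_\zeta .$$

*Induction.* The map $b$ is either constant or a bubble of $v_j$. At each point $(0,\zeta)$, (Z) turns $\tilde v_j$ into a flat sequence of density $\Theta_\zeta$. By (5.1), the inductive hypothesis applies to it. A rescaling of a rescaling is a rescaling, so its bubbles are bubbles of $v_j$. Passing to a further subsequence for each of the finitely many $\zeta$ completes the induction. ∎

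This completes the proof of Theorem 1.

## 6. Complement: bubble trees on most slices

Call two bubbles with centers $(y_j,z_j)$, $(y_j,z_j')$ and scales $r_j,r_j'$ *separated* if
$$\frac{r_j}{r_j'}+\frac{r_j'}{r_j}+\frac{|z_j-z_j'|}{r_j}\to\infty .$$

**Theorem 6.1.** *Let $v_j$ be flat with density $\Theta$, and let $\alpha>0$. There are sets $Y_j\subset B_1^n$ with $\limsup|B_1^n\setminus Y_j|\le\alpha$ and the following property. For any $y_j\in Y_j$ there are, along a subsequence, $K\le\Theta/\varepsilon_0$ pairwise separated bubbles $b_i$, with centers $(y_j,z_j^i)$ and scales $r_j^i$, such that $\sum E(b_i)=\Theta$ and*
$$\int_{D_1}\Big(|\nabla_yv_j(y_j,z)|^2+\Big|\nabla_z\Big[v_j(y_j,z)-\sum_ib_i\Big(\frac{z-z_j^i}{r_j^i}\Big)\Big]\Big|^2\Big)dz\to0 .$$

*Proof.* The case $\Theta=0$ follows from (R), so assume $\Theta\ge\varepsilon_0$.

Call $x$ *$\tau$-active* for $v$ if there is $r<1$ with $\theta_v(x,r)<\varepsilon_0$ and $r|\nabla v(x)|>\tau$. Let $\mu_v^\tau$ be the restriction of $\mu_v$ to the inactive points. Inactive points remain inactive when the domain is magnified.

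*Step 1: for every flat sequence and all $\tau_j\to0$, we have $\mu_{v_j}^{\tau_j}(Q_1)\to0$.* We again use induction on $\lceil\Theta/\varepsilon\rceil$. Take any $a_j\in G_j$, blow up as in (5.1), and let $\lambda\le dy\otimes\sigma$ be a subsequential limit of $\mu_{\tilde v_j}^{\tau_j}$.

Near a point outside $\mathbb R^n\times Z$, we have $\theta_{\tilde v_j}(\cdot,r)<\varepsilon_0$ for a fixed $r<1$. Inactive points there satisfy $|\nabla\tilde v_j|\le\tau_j/r$, so $\lambda$ vanishes there.

On $\mathbb R^n\times\{\zeta\}$, the measure $\lambda$ has a bounded density with respect to $dy$. Apply (Z) at a Lebesgue point of this density, slowly enough that the rescaled measures $\mu^{\tau_j}_{\tilde v_j}$ also converge to the tangent measure of $\lambda$. By (5.1) and the inductive hypothesis, the density at that point is zero. Hence $\lambda=0$.

Since the $a_j$ were arbitrary, for each $R$ we have
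$$\sup_{a\in G_j}\rho(a)^{-n}\mu_{v_j}^{\tau_j}\big(B_{R^3\rho(a)}(\hat a)\big)\to0 .$$
Apply Lemma 3.2 as in Section 5, using (2.1) for $a\notin G_j$. It gives $\mu_{v_j}^{\tau_j}(Q_1\cap\{h<R^2\rho\})\to0$. Proposition 4.1, with $R\to\infty$, completes the induction. Since subsequences of flat sequences are flat, we conclude that
$$\lim_{\tau\to0}\limsup_j\mu_{v_j}^\tau(Q_1)=0. \tag{6.1}$$

*Step 2: $E_j(y):=\int_{D_1}|\nabla v_j(y,z)|^2dz$ tends to $\Theta$ in measure on $B_1^n$.* This is Allard's constancy argument [A2]. Take $\phi\in C_c^\infty(Q_2)$ equal to $1$ on $Q_1$, and put $F_j(y)=\int\phi|\nabla v_j|^2dz$. Stationarity for fields $\phi(x)(\Xi(y),0)$, together with (2.3), gives
$$\nabla F_j=\operatorname{div}J_j+H_j,\qquad\|J_j\|_{L^1}\to0,\qquad\sup_j\|H_j\|_{L^1}<\infty,$$
with all terms supported in $B_2^n$. After a mollification that changes $F_j$ by $o(1)$ in $L^1$, we may assume that all terms are smooth. Then
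$$F_j=\Delta^{-1}\operatorname{div}\operatorname{div}J_j+\Delta^{-1}\operatorname{div}H_j .$$
The first term tends to $0$ in distributions, and also in measure by the weak $(1,1)$ Calderón–Zygmund inequality. The second term is precompact in $L^1_{loc}$, so it converges there to the distributional limit $\Theta\phi(\cdot,0)$ of $F_j$. Finally, $F_j-E_j\to0$ in $L^1(B_1^n)$ by (2.2).

*Step 3: the slices.* By (6.1), choose $\tau_l>0$ and $j_l$ such that $\mu_{v_j}^{\tau_l}(Q_1)\le\alpha8^{-l}$ for $j\ge j_l$. Chebyshev's inequality and Step 2 give sets $Y_j\subset G_j$ with $\limsup|B_1^n\setminus Y_j|\le\alpha$ and two properties:

- $E_j\to\Theta$ uniformly on $Y_j$.
- For $y\in Y_j$ and $j\ge j_l$, the $\tau_l$-inactive points contribute at most $4^{-l}$ to $E_j(y)$.

Let $y_j\in Y_j$. Letting $r\to0$ in (2.4) gives $\int_{D_1}|\nabla_yv_j(y_j,z)|^2dz\to0$. So $V_j=\mathbf 1_{D_1}\nabla_zv_j(y_j,\cdot)$ satisfies $\|V_j\|_2^2\to\Theta$.

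*Step 4: the bubbles.* Consider any pairwise separated bubbles $b_1,\dots,b_K$ produced by Lemma 2.2 on these slices. By (2.2), $z_j^i\to0$. Put
$$U_j^i=\nabla\big[b_i\big((\cdot-z_j^i)/r_j^i\big)\big],\qquad P_j=V_j-\sum_iU_j^i .$$
Let $\mathcal R_j^iF=r_j^iF(z_j^i+r_j^i\,\cdot)$, an isometry of $L^2(\mathbb R^2)$. Lemma 2.2 gives $\mathcal R_j^iV_j\to\nabla b_i$, and separation gives $\mathcal R_j^iU_j^{i'}\to0$ for $i'\ne i$. Both limits hold in $L^1_{loc}$ and weakly in $L^2$. Therefore
$$\mathcal R_j^iP_j\to0\text{ in }L^1_{loc},\qquad\|P_j\|_2^2=\langle P_j,V_j\rangle+o(1)=\Theta-\sum_iE(b_i)+o(1). \tag{6.2}$$
In particular $K\le\Theta/\varepsilon_0$. We may thus pass to a subsequence and choose a family that cannot be enlarged along any further subsequence.

Fix $l$, and let $A_j\subset D_1$ be the $\tau_l$-active part of the slice. Suppose $z_j\in A_j$, with radius $r_j$ as in the definition of activity. By (R), $|V_j(z_j)|\le C/r_j$, and $|\nabla v_j|\ge\tau_l/(2r_j)$ on the ball of radius $\tau_lr_j/C$ about $(y_j,z_j)$. By (2.2) this forces $r_j\to0$. Lemma 2.2 then yields a bubble, which by maximality is not separated from all the $b_i$.

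Consequently there is $T<\infty$ such that, for large $j$, every $z\in A_j$ satisfies $|z-z_j^i|\le Tr_j^i$ and $|V_j(z)|\le T/r_j^i$ for some $i$. Hence
$$\int_{A_j}|P_j||V_j|\le T\sum_i\|\mathcal R_j^iP_j\|_{L^1(D_T)}\to0 .$$
Off $A_j$, the $L^2$ norm of $V_j$ is at most $2^{-l}$. So (6.2) gives $\|P_j\|_2^2\le2^{-l}\|P_j\|_2+o(1)$. Since $l$ is arbitrary, $P_j\to0$ in $L^2$ and $\sum E(b_i)=\Theta$. ∎

The following is a counterpart of the quantitative energy identity of [NV], with closeness to the bubble tree measured in the energy norm.

**Corollary 6.2.** *For all $\Lambda,\alpha>0$ there is $\delta=\delta(m,N,\Lambda,\alpha)>0$ with the following property. Let $v:(B_{100},g)\to N$ be stationary harmonic, with $\mu_v(B_{100})\le\Lambda$ and*
$$\|g-I\|_{C^2}+\int_{B_{100}}\big(|\nabla_yv|^2+|z\cdot\nabla_zv|^2\big)\le\delta .$$
*Then for every $y\in B_1^n$ outside a set of measure at most $\alpha$, there are $K\le C\Lambda$ nonconstant harmonic maps $b_i:\mathbb R^2\to N$ such that*
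$$\int_{D_1}\Big(|\nabla_yv|^2+\Big|\nabla_zv-\sum_i\nabla b_i\Big|^2\Big)(y,z)\,dz+\Big|\theta_v((y,0),1)-\sum_iE(b_i)\Big|<\alpha .$$

*Proof.* Take counterexamples $v_j$ with $\delta\to0$, and pass to a subsequence with $\mu_{v_j}\rightharpoonup\mu$. Using $X=\phi\,\partial_{y_i}$ and $X=\phi\,(0,z)$ in (S) gives
$$\int\partial_{y_i}\phi\,d\mu=0,\qquad\int z\cdot\nabla_z\phi\,d\mu=0\qquad\text{for all }\phi\in C_c^\infty(B_{100}).$$
The second identity, with $\phi$ radially decreasing, shows that $\mu$ is supported on $L$. The first then gives $\mu=\Theta\mathcal H^n\llcorner L$, with $\Theta\le C\Lambda$. So $v_j$ is flat, and $\theta_j((y,0),1)\to\Theta$ uniformly for $|y|\le1$. Theorem 6.1, applied with $\alpha/2$, gives a contradiction. ∎
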